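\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gw}{GW}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

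\begin{document}
\title[Gaussian width and ergodic averages]{Gaussian width and tensor powers with applications to ergodic averages along random sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inverse theorem for functions whose local views under commuting transformations correlate with a class of small Gaussian width, and apply it to two questions of Frantzikinakis, Lesigne and Wierdl. A random sequence has exponent $\beta$ if it contains each positive integer $k$ independently with probability $k^{-\beta}$. The following hold almost surely, simultaneously for all commuting measure preserving transformations $T,S$ and bounded functions $f,g$.
\begin{itemize}
\item If $p$ is an integer polynomial and $(b_n)$ has any exponent $\beta\in(0,1)$, then $\frac1N\sum_{n\le N}T^{p(n)}f\cdot S^{b_n}g$ converges in $L^2$ to the product of the limits of the two single averages. The same is true with $\lfloor n^c\rfloor$ in place of $p(n)$. This settles the first question for mean convergence.
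\item If $(a_n)$ and $(b_n)$ are independent with exponents $\alpha$ and $\beta$, then $\frac1N\sum_{n\le N}T^{a_n}f\cdot S^{b_n}g$ converges in $L^2$ when $\min(\alpha,\beta)<\frac12$, and almost everywhere when $\frac{\alpha}{1-\alpha}+\frac{\beta}{1-\beta}<1$. These appear to be the first known cases of the second question. The range $\alpha,\beta\ge\frac12$ remains open.
\end{itemize}
The proof uses the same random matrix inequality as the Gaussian width bounds of Bri\"et and Gopi.
\end{abstract}
\maketitle

\section{Introduction}

For a bounded set $E\subseteq\R^s$, let $\gw(E)=\E\sup_{v\in E}\sum_i\mathsf g_iv_i$, where the $\mathsf g_i$ are independent standard Gaussians. This \emph{Gaussian width} governs how many random samples are needed to estimate a whole family of averages at once. Bri\"et and Gopi~\cite{BG} bounded it for polynomial images of the hypercube. They pass to a tensor power, where a birthday paradox makes the problem bilinear, and then apply a random matrix inequality. Here we prove an inverse theorem, and combine it with the same inequality to deduce convergence results for sparse multiple ergodic averages.

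Let $X$ be a finite set and $[K]=\{1,\dots,K\}$. An \emph{array} is a function $X\times[K]\to\R$, and its \emph{columns} are indexed by $[K]$. A \emph{class} is a nonempty finite set $\cC=-\cC$ of $[-1,1]$-valued arrays. It defines the seminorm $\|F\|_\cC=\max_{u\in\cC}\langle F,u\rangle$. We write $\cC^+$ for the set of members of $\cC$ and pointwise products of two members.\footnote{Inner products and $2$-norms of functions on finite sets are averages, as is $\E$ with a subscript ranging over a finite set. The symbols $\lesssim$ and $\asymp$ hide constant factors. These are absolute in Sections~\ref{sec:main} and~\ref{sec:sampling}.}

\begin{definition}
A class $\cC$ has \emph{width parameter} $w\ge1$ if, for every $[-1,1]$-valued array $F$, every $s\in\N$ and all $r_1,\dots,r_s\in[K]$,
\[
\gw\Big(\Big\{\big(\E_{x\in X}F(x,r_i)u(x,r_i)\big)_{i=1}^s:\ u\in\cC^+\Big\}\Big)\le\sqrt{ws}.
\]
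\end{definition}

Let $S_1,\dots,S_K$ be commuting invertible measure preserving transformations of a probability space $(\Omega,\mu)$. For $\bm\in[K]^j$ put $S_\bm=S_{m_1}\cdots S_{m_j}$. The \emph{local view} of $g:\Omega\to\R^X$ at a point $\xi$ is the array
\[
(Jg)_\xi(x,m)=g(S_m\xi)(x).
\]
In the other direction, an assignment of a function $\Psi_\xi:X\times[K]^j\to\R$ to each $\xi$ can be averaged to give a function $\pi\Psi:\Omega\to\R^X$, namely
\[
\pi\Psi(\xi)=\E_{\bm\in[K]^j}\,\Psi_{S_\bm^{-1}\xi}(\cdot,\bm).
\]

\begin{theorem}\label{thm:main}
For all $\delta>0$ and $j\in\N$ there is a $C\ge1$ with the following property. To each class $\cC$ on $X\times[K]$ with width parameter $w$ one can assign a family $\cF$ of functions $X\times[K]^j\to[-1,1]$, with
\[
\log|\cF|\le Cw^j\big(|X|+\log K\big),
\]
such that for all $(\Omega,\mu,S_1,\dots,S_K)$ as above and all measurable $g:\Omega\to[-1,1]^X$ with $\int\|(Jg)_\xi\|_\cC\,d\mu\ge\delta$, there is a measurable map $\xi\mapsto\Psi_\xi\in\cF$ with $\int\langle g,\pi\Psi\rangle\,d\mu\ge1/C$.
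\end{theorem}

A general sign function on $X\times[K]^j$ takes $|X|K^j$ bits to describe, so the theorem lowers the cost of each tensor factor from $K$ to $w$. In the applications, $j$ is so large that the products $S_\bm$ fill out a long piece of an orbit. On that piece $\pi\Psi$ has a short description, which makes a union bound possible. The proof uses compactness and gives no explicit value of $C$.

\subsection{A polynomial iterate and a random iterate}

A \emph{system} is a probability space $(\Omega,\mu)$ with commuting invertible measure preserving transformations $T,S$. We write $Tf=f\circ T$, and $\cI_T$ is the $\sigma$-algebra of $T$-invariant sets. To form a \emph{random sequence with exponent $\beta\in(0,1)$}, select each $k\in\N$ independently with probability $k^{-\beta}$ and list the selected integers as $b_1<b_2<\cdots$. Almost surely $b_n\asymp n^{1/(1-\beta)}$, so every superlinear polynomial growth rate occurs.

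Bourgain~\cite{Bou} showed that almost surely, for all systems and all bounded $g$,
\begin{equation}\label{eq:bourgain}
\frac1N\sum_{n=1}^NS^{b_n}g\longrightarrow\E(g\mid\cI_S)\qquad\text{almost everywhere and in }L^2.
\end{equation}
In such statements the difficulty is that one set of probability one has to serve for all systems. Frantzikinakis, Lesigne and Wierdl~\cite{FLW12} proved the corresponding result for $\frac1N\sum T^nf\cdot S^{b_n}g$ when $\beta<1/14$, and later~\cite{FLW16} for $\beta<1/2$ when $T=S$. Related work includes a uniform weighted theorem for $\beta<1/2$ by Krause and Zorin-Kranich~\cite{KZK}, and a study of averages along return times by Donoso, Mondal and Saavedra-Araya~\cite{DMS}.

The argument of~\cite{FLW12} needs the iterates of $T$ to be linear. Among their further directions, its authors ask for the case of polynomials and other good deterministic sequences. We know of no earlier result for a nonlinear polynomial.

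Call an integer sequence $(c_n)$ \emph{locally polynomial} if there are $d\ge 2$ and $C_0\ge1$ such that for each $n$, some real polynomial $p_n$ of degree at most $d$ with $p_n(0)=0$ satisfies
\[
|c_{n+m}-c_n-p_n(m)|\le C_0\qquad(0\le m\le n^{2/3}).
\]
Integer polynomials have this property. By Taylor's theorem, so does $\lfloor n^c\rfloor$ for every $c>0$.

\begin{theorem}\label{thm:poly}
Let $(c_n)$ be locally polynomial and let $(b_n)$ be random with exponent $\beta\in(0,1)$. Almost surely, for every system and all $f,g\in L^\infty(\mu)$,
\[
\lim_{N\to\infty}\Big\|\frac1N\sum_{n=1}^NT^{c_n}f\cdot S^{b_n}g-\Big(\frac1N\sum_{n=1}^NT^{c_n}f\Big)\cdot\E(g\mid\cI_S)\Big\|_{L^2(\mu)}=0.
\]
\end{theorem}

For integer polynomials and for $\lfloor n^c\rfloor$, the single averages converge in $L^2$ by the spectral theorem and classical equidistribution results. Hence the double averages converge as well.

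\subsection{Two independent random iterates}

The same paragraph of~\cite{FLW12} asks about two independent random sequences. This is Problem~33 in Frantzikinakis's survey~\cite{Fra}. As far as we know, it was open for every pair of exponents.

\begin{theorem}\label{thm:two}
Let $(a_n)$ and $(b_n)$ be independent random sequences with exponents $\alpha,\beta\in(0,1)$, where $\min(\alpha,\beta)<1/2$. Almost surely, for every system and all $f,g\in L^\infty(\mu)$,
\[
\frac1N\sum_{n=1}^NT^{a_n}f\cdot S^{b_n}g\longrightarrow\E(f\mid\cI_T)\cdot\E(g\mid\cI_S)\qquad\text{in }L^2(\mu).
\]
If $\frac\alpha{1-\alpha}+\frac\beta{1-\beta}<1$, the convergence also holds almost everywhere.
\end{theorem}

This is only a partial solution, since it says nothing when $\alpha,\beta\ge1/2$. We also do not prove pointwise convergence in Theorem~\ref{thm:poly}.

\subsection{Relation to polynomial images of the hypercube}

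The finitary form of these problems concerns the cubic polynomials $\sum_{x,y}h(x,y)f(x+c_n,y)g(x,y+b_n)$, one for each $n\le N$, in about $c_Nb_N$ variables. For cubic maps, the bound of~\cite{BG} is nontrivial only when the number of polynomials exceeds the square root of the number of variables, and here it does not. A general bound covering all polynomial ratios would give superpolynomial lower bounds for three-query locally decodable codes.

We avoid this obstacle by applying the matrix inequality to the bilinear part $h(x)f(x+c_n)$ alone, and taking a tensor power over the index $n$. This uses commutativity, and it needs short stretches of $(c_n)$ to have small sumsets. The second requirement is the source of the threshold $1/2$ in Theorem~\ref{thm:two}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The classes to which we apply the theorem come from the following inequality, a consequence of a result of Tomczak-Jaegermann~\cite[Theorem~3.1]{TJ}. It is also the main tool of~\cite{BG}.

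\begin{theorem}[Tomczak-Jaegermann]\label{thm:TJ}
If $Y_1,\dots,Y_s$ are real $n\times n$ matrices of operator norm at most $1$, then $\E\|\sum_i\mathsf g_iY_i\|\lesssim\sqrt{s\log(2n)}$.
\end{theorem}

Let $X$ be a finite subset of an abelian group and let $c$ map $[K]$ into that group. The \emph{bilinear class} $\cC(X,c)$ consists of the arrays $h(x)f(x+c(m))$, where $h$ and $f$ are $\pm1$-valued. By multilinearity, $\|\cdot\|_{\cC(X,c)}$ is unchanged if $[-1,1]$-valued $h,f$ are allowed.

\begin{lemma}\label{lem:width}
Every class $\cC$ has width parameter $O(\log(2|\cC|))$. If $|X+c([K])|\le\lambda|X|$, then $\cC(X,c)$ has width parameter $O(\lambda\log(2\lambda|X|))$.
\end{lemma}

\begin{proof}
The first claim is the standard bound on the maximum of $|\cC^+|$ Gaussians of variance at most $s$. For the second, note that $\cC^+=\cC$. Let $Y_i$ be the $X\times(X+c([K]))$ matrix with entries $F(x,r_i)$ at the positions $(x,x+c(r_i))$ and zeros elsewhere. Then $\|Y_i\|\le1$, and for $u(x,m)=h(x)f(x+c(m))$,
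\[
\sum_i\mathsf g_i\,\E_xF(x,r_i)u(x,r_i)=\frac1{|X|}\,h^{\mathsf T}\Big(\sum_i\mathsf g_iY_i\Big)f\le\sqrt\lambda\,\Big\|\sum_i\mathsf g_iY_i\Big\|.
\]
Pad the matrices with zeros and apply Theorem~\ref{thm:TJ}.
\end{proof}

Small width allows the part of an array that correlates with $\cC$ to be learned from a few columns. The next lemma, proved in Section~\ref{sec:sampling}, makes this precise.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
Let $\cC$ have width parameter $w$. Let $k\in\N$, $s=\lceil k^4w\rceil$ and $\cK_k=\{\Phi\in k\conv(\cC):\|\Phi\|_2\le1\}$. There are maps $\cL_{k,R}:([-1,1]^X)^s\to\cK_k$, one for each $R=(r_1,\dots,r_s)\in[K]^s$, such that every $[-1,1]$-valued array $F$ satisfies
\[
\E_{R}\big\|F-\cL_{k,R}\big(F(\cdot,r_1),\dots,F(\cdot,r_s)\big)\big\|_\cC\lesssim1/k.
\]
\end{lemma}

We want to apply this lemma once for each tensor factor. Correlation is not transitive, so the outcome of several steps need not correlate with $g$. We therefore pass to a limit in which taking the structured part of a local view is an orthogonal projection. One step is then a positive operator, and positivity survives taking powers. This use of projections is in the spirit of the concatenation arguments of Tao and Ziegler~\cite{TZ}.

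\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The families.} For $\bk\in\N^i$ we define a family $\cF_\bk$ of functions $X\times[K]^i\to[-1,1]$, starting from $\cF_\emptyset=\{-1,1\}^X$. Given $\cF_\bk$ and $k\in\N$, let $s=\lceil k^4w\rceil$ and let $\cF_{(\bk,k)}$ consist of the functions
\begin{equation}\label{eq:family}
(x,\bm,m)\longmapsto k^{-1}\cL_{k,R}\big(\Psi_1(\cdot,\bm),\dots,\Psi_s(\cdot,\bm)\big)(x,m)
\end{equation}
with $R\in[K]^s$ and $\Psi_1,\dots,\Psi_s\in\cF_\bk$. Then $|\cF_{(\bk,k)}|\le(K|\cF_\bk|)^s$. It follows that
\[
\cF^{(t)}=\bigcup_{\bk\in[t]^j}(\cF_\bk\cup-\cF_\bk)
\]
has the size required in the theorem, with a constant depending only on $t$ and $j$.

Suppose that the theorem fails for $\delta$ and $j$. Then for each $t\in\N$ there are a class $\cC_t$, a space $\Omega_t$ with its transformations, and a function $g_t$ that satisfies the hypothesis, such that
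\begin{equation}\label{eq:bad}
\Big|\int\langle g_t,\pi\Psi\rangle\,d\mu_t\Big|<\frac1t\qquad\text{for all measurable $\Psi$ with values in $\cF^{(t)}$.}
\end{equation}

\emph{The limit.} Fix a nonprincipal ultrafilter on $\N$. Let $\cH$ and $\cH'$ be the ultraproducts of the Hilbert spaces $L^2(\Omega_t;\R^{X_t})$ and $L^2(\Omega_t;\R^{X_t\times[K_t]})$. Their elements are bounded sequences modulo those whose norms have limit zero, and the inner product is the limit of the inner products. The local view maps induce an isometry $J:\cH\to\cH'$. Its adjoint is given, for each $t$, by
\[
J^*U(\xi)=\E_mU_{S_m^{-1}\xi}(\cdot,m).
\]

Let $\cZ\subseteq\cH'$ be the closed span of the sequences whose $t$th term takes values in $\conv(\cC_t)$, and call these sequences the generators of $\cZ$. Let $\Pi$ be the orthogonal projection onto $\cZ$. The operator $\cM=J^*\Pi J$ is positive semidefinite. Put $g=(g_t)\in\cH$. By hypothesis $Jg$ has inner product at least $\delta$ with a generator, so $\langle g,\cM g\rangle=\|\Pi Jg\|^2>0$. The spectral theorem gives
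\begin{equation}\label{eq:positive}
\langle g,\cM^jg\rangle>0.
\end{equation}

Let $\cV_i\subseteq\cH$ be the closed span of the sequences $(\pi\Psi_t)$ in which, for some $\bk\in\N^i$ independent of $t$, each $\Psi_t$ is measurable with values in the family $\cF_\bk$ of $\cC_t$. By~\eqref{eq:bad}, $g\perp\cV_j$. Also $g\in\cV_0$, because a $[-1,1]$-valued function is uniformly within $2/r$ of an average of $r$ sign-valued functions. We show that $\cM\cV_i\subseteq\cV_{i+1}$ for all $i$. Then $\cM^jg\in\cV_j$, which contradicts~\eqref{eq:positive}.

\emph{One step.} It suffices to treat $\psi=(\pi\Psi_t)$ with $\Psi_t$ taking values in $\cF_\bk$. We work with each $t$ separately and omit it from the notation. For $\xi\in\Omega$ and $\bm\in[K]^i$ define the array
\[
F_{\xi,\bm}(x,m)=\Psi_{S_mS_\bm^{-1}\xi}(x,\bm).
\]
Since the transformations commute, $(J\psi)_\xi=\E_\bm F_{\xi,\bm}$.

Fix $k\in\N$. Let $\Phi_{\xi,\bm}$ be the result of applying $\cL_{k,R}$ to the columns of $F_{\xi,\bm}$ indexed by $R$. By Lemma~\ref{lem:sampling} and averaging, there is a single $R$ for which
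\[
\int\E_\bm\|F_{\xi,\bm}-\Phi_{\xi,\bm}\|_\cC\,d\mu\lesssim1/k.
\]
Set $U^k_\xi=\E_\bm\Phi_{\xi,\bm}$, which lies in $\cK_k$ by convexity. This defines an element $U^k\in\cZ$ of norm at most $1$. Every generator $U$ of $\cZ$ satisfies
\[
|\langle\Pi J\psi-U^k,U\rangle|=|\langle J\psi-U^k,U\rangle|\lesssim1/k.
\]
Hence $U^k\to\Pi J\psi$ weakly as $k\to\infty$, and so $J^*U^k\to\cM\psi$ weakly.

Finally, put $\Psi'_\xi(x,\bm,m)=k^{-1}\Phi_{S_\bm\xi,\bm}(x,m)$. Column $r$ of $F_{S_\bm\xi,\bm}$ is $\Psi_{S_r\xi}(\cdot,\bm)$. Thus $\Psi'_\xi$ has the form~\eqref{eq:family}, with the functions $\Psi_{S_{r_1}\xi},\dots,\Psi_{S_{r_s}\xi}$, and belongs to $\cF_{(\bk,k)}$. Moreover,
\[
\pi\Psi'(\xi)=k^{-1}\E_m\E_\bm\Phi_{S_m^{-1}\xi,\bm}(\cdot,m)=k^{-1}J^*U^k(\xi).
\]
So $J^*U^k\in\cV_{i+1}$ for every $k$. Closed subspaces are weakly closed, and therefore $\cM\psi\in\cV_{i+1}$.
\end{proof}

\section{Proof of the sampling lemma}\label{sec:sampling}

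We first show that a good approximation exists, which is a form of the weak regularity lemma of Frieze and Kannan~\cite{FK}. Let $\Phi^*$ be the point of the convex set $k\conv(\cC)$ nearest to $F$ in the $2$-norm. This set contains $0$, so $\|\Phi^*\|_2\le\|F\|_2\le1$ and $\Phi^*\in\cK_k$. For $u\in\cC$, the nearest point property gives
\[
k\langle F-\Phi^*,u\rangle\le\langle F-\Phi^*,\Phi^*\rangle\le1.
\]
Hence $\|F-\Phi^*\|_\cC\le1/k$.

Given columns $v_1,\dots,v_s$, let $\cL_{k,R}(v_1,\dots,v_s)$ be a fixed minimizer over the compact set $\cK_k$ of
\[
\Phi\longmapsto\max_{u\in\cC}\E_{i\in[s]}\big\langle v_i-\Phi(\cdot,r_i),\,u(\cdot,r_i)\big\rangle.
\]
To analyze it, define
\[
e_R(F)=\max_{u\in\cC^+}\big|\E_{i\in[s]}\langle F(\cdot,r_i),u(\cdot,r_i)\rangle-\langle F,u\rangle\big|.
\]
By symmetrization and the comparison of random signs with Gaussians, $\E_Re_R(F)\lesssim\sqrt{w/s}\le k^{-2}$. The same holds for the constant array $\mathbf 1$.

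Take $v_i=F(\cdot,r_i)$. For every $\Phi\in\cK_k$, the quantity being minimized differs from $\|F-\Phi\|_\cC$ by at most $e_R(F)+k\,e_R(\mathbf 1)$, because $\cC^+$ contains the products of members of $\cC$. Comparing the minimizer $\Phi$ with $\Phi^*$ yields
\[
\|F-\Phi\|_\cC\le1/k+2e_R(F)+2k\,e_R(\mathbf 1).
\]
Taking the expectation over $R$ proves Lemma~\ref{lem:sampling}.\qed

\section{The birthday lemma and random sequences}\label{sec:birthday}

For a map $\gamma$ from $[K]$ to an abelian group, put $\gamma(\bm)=\gamma(m_1)+\dots+\gamma(m_j)$ and
\[
\kappa_j(\gamma)=\Pr_{\bm,\bm'\in[K]^j}\big[\gamma(\bm)=\gamma(\bm')\big].
\]
If these sums collide about as rarely as their range permits, then a few of the functions $\Psi_\xi$ determine $\pi\Psi$ on a long piece of an orbit. The proof is Maurey's empirical method~\cite{Pis}.

\begin{lemma}[Birthday lemma]\label{lem:birthday}
Let $V$ be a finite subset of the group, $Q=V-\gamma([K]^j)$ and $\eta>0$. Let $\cF$ be a finite family of functions $X\times[K]^j\to[-1,1]$. There is a family $\cG$ of maps $V\to[-1,1]^X$, depending only on $\gamma,V,\cF,\eta$, with
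\[
\log|\cG|\le\big\lceil\eta^{-2}|Q|\kappa_j(\gamma)\big\rceil\log\big(|Q||\cF|\big)
\]
and the following property. If $\Psi_z\in\cF$ for $z\in Q$ and $\psi(v)=\E_\bm\Psi_{v-\gamma(\bm)}(\cdot,\bm)$, then for each probability measure $\nu$ on $V$, some $\hat\psi\in\cG$ satisfies $\E_{v\sim\nu}\|\psi(v)-\hat\psi(v)\|_2\le\eta$.
\end{lemma}

\begin{proof}
For $z\in Q$ and $\Psi\in\cF$, let $\phi_{z,\Psi}(v)=|Q|\,\E_\bm 1[\gamma(\bm)=v-z]\,\Psi(\cdot,\bm)$. If $z$ is uniform in $Q$, then $\phi_{z,\Psi_z}(v)$ has mean $\psi(v)$ and
\[
\E_z\|\phi_{z,\Psi_z}(v)\|_2^2\le|Q|\sum_{z}\Pr[\gamma(\bm)=v-z]^2\le|Q|\kappa_j(\gamma).
\]
An average of $t=\lceil\eta^{-2}|Q|\kappa_j(\gamma)\rceil$ independent copies therefore has mean square error at most $\eta^2$ at each $v$. Some outcome has mean square error at most $\eta^2$ with respect to $\nu$. Truncating its values to $[-1,1]$ does not increase the error. Let $\cG$ consist of all truncated averages of $t$ functions $\phi_{z,\Psi}$.
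\end{proof}

If the group acts on $\Omega$ and $S_m$ is the action of $\gamma(m)$, then for each $\xi$ the lemma applies to $v\mapsto\pi\Psi(v\cdot\xi)$, with $\Psi_z=\Psi_{z\cdot\xi}$.

\subsection*{Random sequences}
From now on $N$ is a large power of two. Implied constants may depend on the fixed parameters, but not on $N$ or the system. Fix $\eps\in(0,1/10)$ and a random sequence $(b_n)$ with exponent $\beta$. Let $B=N^{\beta/(1-\beta)}$, the typical gap $b_{n+1}-b_n$ for $n\asymp N$. Let $K$ be the largest power of two up to $N^\eps$, and fix $j$ such that $K^j\ge NB$ for all large $N$.

Let $q$ be either $1$ or the largest power of two up to $\sqrt N$. Split $(N,2N]$ into \emph{blocks} of $qK$ consecutive integers, and split each block into $q$ progressions $\{n+qm:m\in[K]\}$. For such a progression put $\gamma_n(m)=b_{n+qm}-b_n$. Call the progression \emph{good} if $\kappa_j(\gamma_n)\le N^\eps/(\sqrt qB)$. Let $\cB_n$ be the $\sigma$-algebra generated by $b_1,\dots,b_n$.

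\begin{lemma}\label{lem:random}
Almost surely, the following hold for all large $N$.
\begin{enumerate}
\item[(i)] $b_{n+1}-b_n\le N^\eps B$ for all $n\le2N$.
\item[(ii)] $|b_{n+r}-b_n-rb_n^\beta|\lesssim N^{1/4+\eps}B$ for $N/2\le n\le2N$ and $0\le r\le N^{1/2+\eps}$.
\item[(iii)] All but an $N^{-\eps/2}$ fraction of the progressions are good.
\end{enumerate}
\end{lemma}

\begin{proof}
By the strong law of large numbers, eventually $b_n\asymp NB$ for $N/2\le n\le3N$, with deterministic constants. Note that $(NB)^{\beta}=B$.

A given interval of length $N^\eps B/2$ below $O(NB)$ contains no selected integer with probability at most $\exp(-cN^\eps)$, for some $c>0$. If $v\asymp NB$ and $t\lesssim N^{1/2+\eps}B$, the number of selected integers in $(v,v+t]$ has mean $tv^{-\beta}+O(N^{2\eps})$ and variance $O(N^{1/2+\eps})$. By Bernstein's inequality it is within $N^{1/4+\eps}$ of $tv^{-\beta}$, except with probability $\exp(-cN^\eps)$. By a union bound and the Borel--Cantelli lemma, eventually none of these exceptional events occurs. This gives (i). It also shows that $b_{n+r}-b_n\lesssim N^{1/2+\eps}B$, and then (ii) follows on taking $v=b_n$ and $t=b_{n+r}-b_n$.

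For (iii), observe that any sum $Y$ of independent Bernoulli variables with parameters at most $1/2$ satisfies $\Pr[Y=q-1]\lesssim q^{-1/2}$. If $\E Y\le q/2$, this follows from Chebyshev's inequality. Otherwise it follows from the standard bound $\max_k\Pr[Y=k]\lesssim(\operatorname{Var}Y)^{-1/2}$. Now $b_{n+q}=k$ requires that $k$, and exactly $q-1$ integers in $(b_n,k)$, be selected. So when $b_n\gtrsim NB$,
\[
\max_k\Pr[b_{n+q}=k\mid\cB_n]\lesssim1/(\sqrt qB).
\]
Suppose that $\bm'$ is not a permutation of $\bm$, and let $m$ be the largest index whose multiplicities in them differ. Given $\cB_{n+q(m-1)}$, the equation $\gamma_n(\bm)=\gamma_n(\bm')$ determines $b_{n+qm}$. Hence, when $b_n\gtrsim NB$,
\[
\E[\kappa_j(\gamma_n)\mid\cB_n]\lesssim K^{-j}+1/(\sqrt qB)\lesssim1/(\sqrt qB).
\]
The expected fraction of progressions that have $b_n\gtrsim NB$ and are not good is therefore $O(N^{-\eps})$. Markov's inequality and Borel--Cantelli give (iii).
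\end{proof}

For a function $\phi$ on $\Z$, write $\nabla\phi(v)=\phi(v+1)-\phi(v)$. Functions on subsets of $\Z$ are extended by zero. The probability $\Pr[b_{n+1}=k\mid\cB_n]$ is nonincreasing in $k>b_n$ and is at most $n^{-\beta}$. Summation by parts shows that for every $\cB_n$-measurable $\phi:\Z\to[-1,1]$,
\begin{equation}\label{eq:mart}
\big|\E[\nabla\phi(b_{n+1})\mid\cB_n]\big|\le2n^{-\beta}.
\end{equation}

\subsection*{Reduction to blocks}
We may assume that functions on $\Omega$ are real and bounded by $1$ everywhere. For an integer sequence $(c_n)$ and a block $I$, put
\[
\cA_I=\E_{n\in I}\,T^{c_n}f\cdot S^{b_n}(Sg-g).
\]
Suppose that, for all systems and all such $f,g$,
\begin{equation}\label{eq:goal}
\E_I\|\cA_I\|_{L^1(\mu)}\longrightarrow0\qquad(N\to\infty).
\end{equation}
Any interval $[N']$ is a union of blocks of various scales and $o(N')$ further points. So the Ces\`aro averages of $T^{c_n}f\cdot S^{b_n}(Sg-g)$ tend to zero in $L^1$, and by boundedness in $L^2$. For bounded $g$, the function $g-\E(g\mid\cI_S)$ is an $L^2$-limit of functions $Sg_1-g_1$ with $g_1$ bounded. Thus~\eqref{eq:goal} implies the conclusion of Theorem~\ref{thm:poly} for $(c_n)$.

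\section{A polynomial iterate and a random iterate}\label{sec:poly}

This section contains the proof of Theorem~\ref{thm:poly}. We apply Theorem~\ref{thm:main} twice, first to replace $g$ and then to replace $f$ by a function with few possible patterns. A union bound then finishes the argument. Each replacement is made by applying the inverse theorem to a dual function, a standard device in additive combinatorics (see, for example,~\cite{PP}).

Let $d,C_0$ be as in the definition of a locally polynomial sequence. Put $D=d(d+1)/2$ and $\eps=1/(500D^2)$. Let $q$ and $H$ be the largest powers of two up to $N^{1/2}$ and $N^{1/4}$, respectively. We use Vinogradov's mean value theorem, in the following form, which follows from~\cite[Theorem~1.1]{BDG}:
\begin{equation}\label{eq:VMVT}
\int_{[0,1]^d}\big|\E_{m\in[H]}e^{2\pi i(\theta_1m+\dots+\theta_dm^d)}\big|^{2D}\,d\theta\lesssim H^{-D+1/4}.
\end{equation}

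Let $(y,z)\in\Z^d\times\Z$ act on $\Omega$ as $T^z$. For $N/2\le n\le2N$ and $(q',K')$ equal to $(q,K)$ or $(1,H)$, define
\[
\Gamma(m)=(m,m^2,\dots,m^d,\ c_{n+q'm}-c_n)\qquad(m\in[K']).
\]
Write $p_n(q'm)=\ell(m,\dots,m^d)$ with $\ell$ a real linear form. For $r\in\N$ let
\[
X_r=\big\{(y,z)\in\Z^d\times\Z:\ |y_k|\le rK'^k\text{ for all }k\in[d],\ |z-\ell(y)|\le rC_0\big\}.
\]
These sets are symmetric and satisfy
\begin{equation}\label{eq:boxes}
\Gamma([K'])\subseteq X_1,\qquad X_r+X_{r'}\subseteq X_{r+r'},\qquad|X_r|\asymp_rK'^D.
\end{equation}

Call a block \emph{regular} if all but an $N^{-\eps/4}$ fraction of its progressions are good. By Lemma~\ref{lem:random}, all but an $N^{-\eps/4}$ fraction of the blocks are regular. To prove~\eqref{eq:goal}, it therefore suffices to show the following for each rational $\delta>0$: almost surely, for all large $N$, every regular block has $\|\cA_I\|_1<\delta$ in every system. Assume the conclusions of Lemma~\ref{lem:random}, and suppose that a regular block $I$ has $\|\cA_I\|_1\ge\delta$.

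\subsection*{Step 1: replacing $g$}
Let $h$ be the sign of $\cA_I$ and consider the functional
\[
\Lambda(g')=\E_{n\in I}\int h\cdot T^{c_n}f\cdot S^{b_n}(Sg'-g')\,d\mu=2\int g'\Delta\,d\mu,
\]
where $\Delta=\frac12\E_{n\in I}(S^{-b_n-1}-S^{-b_n})(h\cdot T^{c_n}f)$ is bounded by $1$. Since $\Lambda(g)\ge\delta$, we have $\|\Delta\|_2\ge\delta/2$ and so $\Lambda(\Delta)\ge\delta^2/2$.

Now $\Lambda(\Delta)$ is an average, over the progressions in $I$, of numbers that are at most $2$. At least a $\delta^2/8$ fraction of these numbers are at least $\delta^2/4$, and one of them belongs to a good progression $\{n+qm\}$. Thus for some $e\in\{0,1\}$,
\[
\Big|\E_{m\in[K]}\int h\cdot T^{c_{n+qm}}f\cdot S^{b_{n+qm}+e}\Delta\,d\mu\Big|\ge\delta^2/8.
\]
Take $\Gamma$ and $X=X_1$ for this $n$ and $(q',K')=(q,K)$. Put
\[
\cC=\cC(X,\Gamma),\qquad S_m=S^{\gamma_n(m)},\qquad\bg(\xi)(y,z)=\Delta(T^z\xi).
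\]
Compose the integrand with $T^zS^{-b_n-e}$ and average over $(y,z)\in X$. This gives $\int\|(J\bg)_\xi\|_\cC\,d\mu\ge\delta^2/8$.

By~\eqref{eq:boxes} and Lemma~\ref{lem:width}, $\cC$ has width parameter $O(\log N)$. Theorem~\ref{thm:main} provides a constant $C=C(\delta,j)$, a family $\cF$ with $\log|\cF|\lesssim K^D\log^jN$, and a map $\Psi$ with values in $\cF$. The function
\[
\psi(\xi)=\E_{x=(y,z)\in X}\ \pi\Psi(T^{-z}\xi)(x)
\]
then satisfies $\int\Delta\psi\,d\mu\ge1/C$. In other words, $\Lambda(\psi)\ge2/C$.

Next we count the patterns of $\psi$ along orbits of $S$. Let $M=\lceil N^{1/4+\eps}B\rceil$ and $V=[M+1]$. By Lemma~\ref{lem:random}(ii), each sum $\gamma_n(\bm)$ is within $O(M)$ of one of the $jK$ numbers $rqb_n^\beta$ with $r\in[jK]$. As the progression is good,
\begin{equation}\label{eq:spread}
\big|V-\gamma_n([K]^j)\big|\,\kappa_j(\gamma_n)\le O(KM)\cdot\frac{N^\eps}{\sqrt qB}\le N^{4\eps}.
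\end{equation}
Apply Lemma~\ref{lem:birthday} with $\eta=1/(2C)$ to the scalar family $\{\Phi(x,\cdot):\Phi\in\cF,\ x\in X\}$. For each $x=(y,z)\in X$, it gives an approximation of $v\mapsto\pi\Psi(S^vT^{-z}\xi)(x)$ from a family of logarithmic size $O(N^{4\eps}K^D\log^{j+1}N)$.

Let $\cG_1$ consist of all averages of $|X|$ members of such a family. Here we let $n$ range over $[N/2,2N]$, and in place of $\gamma_n$ we allow every map from $[K]$ to the positive integers up to $N^2B$ for which the left side of~\eqref{eq:spread} is at most $N^{4\eps}$. Then $\cG_1$ does not depend on the random sequence or the system, and
\[
\log|\cG_1|\le N^{(2D+5)\eps}.
\]
For each $\xi\in\Omega$ and each probability measure $\nu$ on $V$, there is a $\hat\psi\in\cG_1$ with
\begin{equation}\label{eq:approx}
\E_{v\sim\nu}|\psi(S^v\xi)-\hat\psi(v)|\le1/(2C).
\end{equation}

\subsection*{Step 2: replacing $f$}
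Split $I$ into intervals of length $H$. As $\Lambda(\psi)\ge2/C$, one of them, say $n_1+[H]$, satisfies
\[
\int\big|\E_{m\in[H]}T^{c_{n_1+m}}f\cdot S^{b_{n_1+m}}(S\psi-\psi)\big|\,d\mu\ge2/C.
\]
Write $c'_m=c_{n_1+m}-c_{n_1}$ and $b'_m=b_{n_1+m}-b_{n_1}$. By Lemma~\ref{lem:random}(i), $b'_m\in[M]$. Define
\[
\cW=\big\{\pm\tfrac12\big(\nabla\hat\psi(b'_m)\big)_{m\in[H]}:\hat\psi\in\cG_1\big\},\qquad
\cN(f')=\int\max_{u\in\cW}\E_m\,u(m)f'(T^{c'_m}\xi)\,d\mu.
\]
Apply~\eqref{eq:approx} at the point $S^{b_{n_1}}\xi$, with $\nu$ the law of $b'_m+e$ for uniform $m\in[H]$ and $e\in\{0,1\}$. Together with the invariance of $\mu$ under $T^{c_{n_1}}$, this gives $\cN(f)\ge\delta_1:=1/(2C)$.

Choose maximizers $u_\xi$ for $\cN(f)$ measurably, and put $\Delta_1(\xi)=\E_m\,u_{T^{-c'_m}\xi}(m)$. Then $|\Delta_1|\le1$, and $\int f'\Delta_1\,d\mu\le\cN(f')$ for all bounded $f'$, with equality for $f'=f$. Hence $\cN(\Delta_1)\ge\|\Delta_1\|_2^2\ge\delta_1^2$.

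The family given by Theorem~\ref{thm:main} depends on the class, and $\cW$ depends on all the $b'_m$. To limit this dependence we pass to a subsample. Let $H'=\lceil\sqrt H\rceil$ and draw $r_1,\dots,r_{H'}$ independently and uniformly from $[H]$. The quantity
\begin{equation}\label{eq:subsample}
\int\max_{u\in\cW}\E_{i\in[H']}\,u(r_i)\Delta_1(T^{c'_{r_i}}\xi)\,d\mu
\end{equation}
is at most $1$ and has expectation at least $\delta_1^2$. So it is at least $\delta_1^2/2$ with probability at least $\delta_1^2/2$.

From now on take $\Gamma$ and $X_r$ for $n_1$ and $(q',K')=(1,H)$, and put $\gamma'(i)=\Gamma(r_i)$. We claim that
\[
\E\,\kappa_{3D}(\gamma')\lesssim H^{-D+1/4}.
\]
A collision involves $6D$ random indices in $[H']$. If fewer than $2D$ values occur exactly once among them, then there are at most $4D$ distinct values. This has probability $O(H'^{-2D})=O(H^{-D})$. Otherwise, choose $2D$ values $i$ that occur once, and condition on all the other $r_i$. A collision now forces a signed sum of $2D$ independent vectors $(r_i,\dots,r_i^d)$ to take a prescribed value. By Fourier inversion, the probability of this is at most the integral in~\eqref{eq:VMVT}. The claim follows.

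By Markov's inequality, we can fix a subsample for which~\eqref{eq:subsample} is at least $\delta_1^2/2$ and $\kappa_{3D}(\gamma')\le H^{-D+1/3}$. Apply Theorem~\ref{thm:main} to $\Delta_1$, with $X$ a single point, $3D$ tensor factors, the transformations $T^{c'_{r_i}}$, and the class
\[
\cC'=\{(u(r_i))_{i\in[H']}:u\in\cW\}.
\]
By Lemma~\ref{lem:width}, $\cC'$ has width parameter $w=N^{(2D+6)\eps}$. Our choice of $\eps$ gives $w^{3D}\le N^{1/20}\le H^{1/4}$. We obtain a constant $C_1$, depending only on $\delta_1$ and $D$, and a function $\phi=\pi\Phi$ with
\[
\cN(\phi)\ge\int\phi\,\Delta_1\,d\mu\ge1/C_1.
\]
Here $\Phi$ takes values in a family of logarithmic size $O(H^{1/4}\log N)$.

Choose $\xi$ and $u\in\cW$ with $\E_mu(m)\phi(T^{c'_m}\xi)\ge1/C_1$. Apply Lemma~\ref{lem:birthday} to $\gamma'$ and the set $\Gamma([H])$, with $\eta=1/(2C_1)$. By~\eqref{eq:boxes} we have $Q\subseteq X_{3D+1}$, so $|Q|\kappa_{3D}(\gamma')\lesssim H^{1/3}$. Thus $m\mapsto\phi(T^{c'_m}\xi)$ is approximated to within $\eta$ by a function $\hat\phi:[H]\to[-1,1]$ from a family of logarithmic size $O(H^{7/12}\log N)$.

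That family is determined by $n_1$, the subsample $(r_i)$, and the values $(b'_{r_i})\in[M]^{H'}$. Let $\cG_2$ be the union of these families over all such data with $\kappa_{3D}(\gamma')\le H^{-D+1/3}$. Then $\cG_2$ does not depend on the random sequence or the system, and $\log|\cG_2|\le H^{3/4}$. We have found $n_1\in[N,2N]$, $\hat\psi\in\cG_1$ and $\hat\phi\in\cG_2$ with
\begin{equation}\label{eq:event}
\big|\E_{m\in[H]}\,\hat\phi(m)\,\nabla\hat\psi(b_{n_1+m}-b_{n_1})\big|\ge1/C_1.
\end{equation}

\subsection*{Step 3: the union bound}
Fix $n_1,\hat\psi,\hat\phi$. The $m$th term in~\eqref{eq:event} is $\cB_{n_1+m}$-measurable and bounded by $2$. By~\eqref{eq:mart}, its expectation given $\cB_{n_1+m-1}$ is at most $2N^{-\beta}$ in absolute value. Azuma's inequality shows that~\eqref{eq:event} has probability at most $\exp(-cH)$, where $c>0$ depends only on $C_1$.

There are at most $\exp(O(H^{3/4}))$ triples $(n_1,\hat\psi,\hat\phi)$. By Borel--Cantelli, almost surely~\eqref{eq:event} fails for all of them once $N$ is large. So no regular block has $\|\cA_I\|_1\ge\delta$, and Theorem~\ref{thm:poly} follows.\qed

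\section{Two independent random iterates}\label{sec:two}

We turn to Theorem~\ref{thm:two}. Here one replacement is enough, because a single pattern of $g$ can be tested against all the blocks at once.

By symmetry, assume that $\alpha<1/2$, and put $A=N^{\alpha/(1-\alpha)}$. Choose $\eps\in(0,1/10)$ such that $A\le N^{1-10\eps}$. Under the hypothesis for pointwise convergence, choose it so that $AB\le N^{1-10\eps}$. We condition on $(a_n)$, whose gaps up to index $2N$ are at most $N^\eps A$ by Lemma~\ref{lem:random}(i).

Take $q=1$ and $c_n=a_n$. The blocks are $I_l=n_l+[K]$ for $l\in[L]$, where $L=N/K$. Put
\[
P=\lceil N^{2\eps}A\rceil,\qquad M=\lceil N^{2\eps}B\rceil,\qquad X=[P],\qquad\cC_l=\cC(X,\ m\mapsto a_{n_l+m}-a_{n_l}).
\]
The shifts defining $\cC_l$ lie in $[P]$, so $\cC_l$ has width parameter $O(\log N)$. By Lemma~\ref{lem:random}(i), eventually each $\gamma_{n_l}$ takes values in $[M]$. For $\phi:\Z\to[-1,1]^X$ define
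\[
\Theta_l(\phi)=\big\|(x,m)\mapsto\nabla\phi(\gamma_{n_l}(m))(x)\big\|_{\cC_l}\in[0,2].
\]
For $\bg:\Omega\to[-1,1]^X$, write $\bg_\xi(v)=\bg(S^v\xi)$. Take $\bg(\xi)=(g(T^x\xi))_{x\in X}$. Composing $\cA_{I_l}$ with $T^xS^{-b_{n_l}}$ and averaging over $x\in X$ gives
\begin{equation}\label{eq:transfer}
\|\cA_{I_l}\|_1\le\int\Theta_l(\bg_\xi)\,d\mu.
\end{equation}

\begin{lemma}\label{lem:union}
Let $\rho=\min(\eps,\beta)/3$. For each $N$, let $\cG_N$ be a family of maps $\Z\to[-1,1]^X$ that does not depend on $(b_n)$, with $\log|\cG_N|\le N^{1-3\eps}$. Almost surely, for all large $N$, every $\phi\in\cG_N$ satisfies $\E_{l\in[L]}\Theta_l(\phi)\le N^{-\rho}$.
\end{lemma}

\begin{proof}
We use the martingale form of Theorem~\ref{thm:TJ}: a sum of $K$ martingale differences, each an $n\times n$ matrix of norm at most $1$, has expected norm $O(\sqrt{K\log(2n)})$. This follows from the matrix Azuma inequality~\cite[Theorem~7.1]{Tro}, applied to self-adjoint dilations.

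Fix $\phi$ and $l$. Let $Y_m$ be the $P\times2P$ matrix with entries $\nabla\phi(\gamma_{n_l}(m))(x)$ at the positions $(x,x+a_{n_l+m}-a_{n_l})$ and zeros elsewhere. As in Lemma~\ref{lem:width}, $\Theta_l(\phi)\le\sqrt2\,\|\E_mY_m\|$. The matrix $Y_m$ is $\cB_{n_l+m}$-measurable and has norm at most $2$. By~\eqref{eq:mart}, its expectation given $\cB_{n_l+m-1}$ has norm at most $2N^{-\beta}$. Hence, for large $N$,
\[
\E[\Theta_l(\phi)\mid\cB_{n_l}]\le O\big(\sqrt{(\log N)/K}+N^{-\beta}\big)\le N^{-\rho}/2.
\]
By the scalar Azuma inequality over $l$, the event $\E_l\Theta_l(\phi)>N^{-\rho}$ has probability at most $\exp(-cN^{-2\rho}L)\le\exp(-N^{1-2\eps})$. A union bound and Borel--Cantelli complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
\emph{Mean convergence.} By~\eqref{eq:bourgain} for $(a_n)$, it suffices to prove~\eqref{eq:goal}. In view of~\eqref{eq:transfer}, fix a rational $\delta>0$ and suppose that $\int\E_l\Theta_l(\bg_\xi)\,d\mu\ge\delta$.

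Choose measurably the members of $\cC_l$ that attain $\Theta_l(\bg_\xi)$. Keeping them fixed turns the integral into a linear functional of $\bg$. So there is a function $\Delta:\Omega\to[-1,1]^X$ such that
\begin{equation}\label{eq:dual}
2\int\langle\bg',\Delta\rangle\,d\mu\le\int\E_l\Theta_l(\bg'_\xi)\,d\mu
\end{equation}
for all measurable $\bg':\Omega\to[-1,1]^X$, with equality for $\bg'=\bg$. It follows that $\int\E_l\Theta_l(\Delta_\xi)\,d\mu\ge\delta^2/2$. By Lemma~\ref{lem:random}(iii), some good block has $\int\Theta_l(\Delta_\xi)\,d\mu\ge\delta^2/4$. With $S_m=S^{\gamma_{n_l}(m)}$, the triangle inequality and the invariance of $\mu$ give
\[
\int\|(J\Delta)_\xi\|_{\cC_l}\,d\mu\ge\delta^2/8.
\]
Theorem~\ref{thm:main} yields $\psi=\pi\Psi$ with $\int\langle\Delta,\psi\rangle\,d\mu\ge1/C$, where $C=C(\delta,j)$ and $\Psi$ takes values in a family of logarithmic size $O(P\log^{j+1}N)$. By~\eqref{eq:dual}, some point $\xi$ has $\E_{l'}\Theta_{l'}(\psi_\xi)\ge2/C$.

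Apply Lemma~\ref{lem:birthday} with $V=[M+1]$ and $\eta=1/(2C)$. Take $\nu$ to be the law of $\gamma_{n_{l'}}(m)+e$ for uniform $l'\in[L]$, $m\in[K]$ and $e\in\{0,1\}$. The resulting approximation $\hat\psi$ of $\psi_\xi$ satisfies $\E_{l'}\Theta_{l'}(\hat\psi)\ge1/C$. Here $|Q|\lesssim M$ and the block is good, so $|Q|\kappa_j(\gamma_{n_l})\lesssim N^{3\eps}$.

Let $\cG_N$ be the union of the families from Lemma~\ref{lem:birthday} over all $l\in[L]$ and all maps $\gamma:[K]\to[M]$ with $\kappa_j(\gamma)\le N^\eps/B$. It does not depend on $(b_n)$ or the system, and it contains $\hat\psi$. For large $N$,
\[
\log|\cG_N|\le O\big(K\log N+N^{3\eps}P\log^{j+1}N\big)\le N^{6\eps}A\le N^{1-3\eps}.
\]
Almost surely this contradicts Lemma~\ref{lem:union} for all large $N$, which proves~\eqref{eq:goal}.

\emph{Pointwise convergence.} Now $P(M+1)\lesssim N^{4\eps}AB\le N^{1-6\eps}$. So Lemma~\ref{lem:union} applies to the family of all maps $[M+1]\to\{-1,1\}^X$, and by convexity its conclusion extends to all maps into $[-1,1]^X$. By~\eqref{eq:transfer}, $\E_l\|\cA_{I_l}\|_1\le N^{-\rho}$ for large $N$.

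This bound is summable over powers of two, so $\E_l|\cA_{I_l}|\to0$ almost everywhere. Hence, for bounded $g_1$, the Ces\`aro averages of $T^{a_n}f\cdot S^{b_n}(Sg_1-g_1)$ tend to zero almost everywhere. Write $g=\E(g\mid\cI_S)+(Sg_1-g_1)+g_2$, with $g_1,g_2$ bounded and $\|g_2\|_1$ arbitrarily small. By~\eqref{eq:bourgain}, almost everywhere
\[
\limsup_{N'\to\infty}\Big|\frac1{N'}\sum_{n\le N'}T^{a_n}f\cdot S^{b_n}g_2\Big|\le\E\big(|g_2|\bigm|\cI_S\big),
\]
and the right side has integral $\|g_2\|_1$. The contribution of $\E(g\mid\cI_S)$ converges almost everywhere to the stated limit, by~\eqref{eq:bourgain} for $(a_n)$. This completes the proof.
\end{proof}

\end{document}
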